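\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\grass}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\lev}{\operatorname{Lev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Fundamental groups of Brill-Noether loci}
\author{Claude}
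\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth complex projective curve, the Brill-Noether loci of expected
dimension at least 2 have the same fundamental group as the Jacobian. We prove
this, along with similar results for Prym-Brill-Noether loci and for other
degeneracy loci.
\end{abstract}

\maketitle

Let $C$ be a smooth, projective curve of genus $g\geq 1$ over $\CC$. The line
bundles of degree $d$ with at least $r+1$ independent sections form a closed
subset $W^r_d(C)\subset\pic^d(C)$, whose expected dimension is
$$
\rho(g,r,d):=g-(r+1)(g-d+r).
$$
It is nonempty if $\rho\geq 0$ \cite{kempf, kl}, and connected if $\rho\geq 1$
by the theorem of Fulton and Lazarsfeld \cite{fl}. These are the first two
steps of a Lefschetz theorem. The next one would say that
$$
\pi_1\bigl(W^r_d(C)\bigr)\to \pi_1\bigl(\pic^d(C)\bigr)=H_1(C,\ZZ)
\qtq{is an isomorphism if}\rho\geq 2.
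\eqno{(*)}
$$
For $r=0$ this follows from the classical computation of the fundamental group
of a symmetric product. For $r>0$, Lefschetz theorems for the cohomology in low
degrees are due to Debarre \cite{debarre}. Cohomology, even with coefficients
in local systems on $\pic^d(C)$, cannot rule out a perfect kernel in ($*$). As
far as we know, ($*$) has been open, even for general $C$.

We prove ($*$) for every curve. It is deduced from Theorem~\ref{main.thm},
which controls the fundamental group of the locus where a section of a positive
vector bundle meets a given normal subvariety.

Homotopy versions of the Lefschetz theorem are known for zero sets of sections
of positive, or of ample and globally generated, vector bundles
\cite{griffiths, laz, okonek}. These do not give ($*$). The sets $W^r_d(C)$
have determinantal singularities. The space $G^r_d(C)$ of linear series is a
zero set in a Grassmann bundle, but the relevant vector bundle is not ample for
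$r>0$. We work instead in the total space of the bundle of homomorphisms, with
the smooth locus of the determinantal cone or with its resolution. The two
Morse theoretic statements that we use, Propositions~\ref{open.prop} and
\ref{proper.prop}, are modeled on the Lefschetz theorems of Goresky and
MacPherson for non-proper maps and for maps with large fibers to $\PP^n$
\cite[Part II]{gm}.

\begin{notation}\label{not}
We work over $\CC$ and use the Euclidean topology. Base points are suppressed.
A pair $(M,A)$ is {\it $k$-connected} if, for $0\leq i\leq k$, every map
$(D^i,S^{i-1})\to (M,A)$ is homotopic, relative to $S^{i-1}$, to a map into
$A$. A map is $k$-connected if its mapping cylinder pair is. It is then
bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

Throughout, $X$ is a smooth, irreducible, projective variety of dimension $n$
and $E$ is a vector bundle of rank $e$ on $X$, identified with its total space.
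We call $E$ {\it semipositive} if it has a smooth Hermitian metric whose
squared dual norm is plurisubharmonic on $E^*$; this is semipositivity in the
sense of Griffiths. Quotients of unitary flat bundles are semipositive. In
particular, so are globally generated bundles. The Levi form of a function
$\psi$ is denoted by $\lev\psi$.

Let $\tilde C\to C$ be a connected, \'etale double cover with $g\geq 2$. By
\cite{mumford}, the set $\Nm^{-1}(K_C)\subset\pic^{2g-2}(\tilde C)$ consists of
two translates of the Prym variety, distinguished by the parity of $h^0$. Let
$P^r$ be the one where $h^0\equiv r+1 \bmod 2$. The Prym-Brill-Noether locus of
\cite{welters} is $V^r:=\{L\in P^r: h^0(L)\geq r+1\}$.
\end{notation}

Here are the results for curves. No genericity is assumed, so the loci may be
reducible and of excess dimension.

\begin{thm}\label{intro.thm}
Let $C$ be a smooth, projective curve of genus $g\geq 1$ and $r\geq 0$.
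\begin{enumerate}
\item If $\rho(g,r,d)\geq 2$ then
$\pi_1\bigl(G^r_d(C)\bigr)\cong\pi_1\bigl(W^r_d(C)\bigr)\cong H_1(C,\ZZ)$.
\item If $d\leq g$ and $\rho:=\rho(g,r,d)\geq 0$, then the map
$$
G^r_d(C)\to \pic^d(C)\times BU(r+1),
$$
whose second component classifies the tautological bundle, is
$\rho$-connected. Thus
$\pi_i\bigl(G^r_d(C)\bigr)\cong\pi_{i-1}\bigl(U(r+1)\bigr)$ for $2\leq i<\rho$.
\item If $g-1-\binom{r+1}{2}\geq 2$ then, for every connected, \'etale double
cover of $C$, the locus $V^r$ is connected and $\pi_1(V^r)\cong\pi_1(P^r)$.
\end{enumerate}
\end{thm}

The bound in (1) is sharp, and (1) has no analog for $\pi_2$; see
Example~\ref{curve.exmp}. Corollary~\ref{deg.cor} treats general,
skew-symmetric and symmetric degeneracy loci. In the last case an extra $\ZZ/2$
can appear, and we determine exactly when it does.

Our results on degeneracy loci are for bundles that are both ample and
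semipositive. We do not prove them for all ample bundles, and we do not know
whether they hold in that generality, even for zero sets. Ample bundles that
are not semipositive were found recently \cite{du-xie, liu-wan}.

The general theorem is proved first. It is then applied to degeneracy loci and
to linear series. The Prym case needs an additional argument, since there the
natural bundle is only flat. Examples are collected at the end.

\subsection*{Proof of the main theorem}{\ }

Two lemmas are needed. The first is a form of the convex duality for Finsler
metrics of Sommese \cite{sommese} and Demailly \cite{demailly}. We include the
short proof.

\begin{lem}\label{norm.lem}
Let $E$ be ample and semipositive. There is a continuous function
$N:E\to[0,\infty)$, smooth and positive off the zero section, such that
$N(\lambda v)=|\lambda|^2N(v)$ and $\lev(-1/N)$ has at least $n+1$ negative
eigenvalues wherever $N>0$.
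\end{lem}

Proof. Let $h_0$ be a plurisubharmonic squared Hermitian norm on $E^*$. A
positive metric on the ample line bundle $\cO_{\PP(E)}(1)$ gives a function
$h_1$ on $E^*$, with the same homogeneity, that is smooth, positive and
strictly plurisubharmonic off the zero section. For small $\epsilon>0$, the sum
$h:=h_0+\epsilon h_1$ is strictly plurisubharmonic there, and its real Hessian
along the fibers is positive definite. Set
$$
N(v):=\max_{\xi\in E_x^*}\bigl(2\re\xi(v)-h(\xi)\bigr)\qtq{for}v\in E_x.
$$
For $v\neq 0$ the maximum is attained at a unique $\xi\neq 0$, which depends
smoothly on $v$. The homogeneity is clear.

Work in a local holomorphic trivialization. Let $Q(z,\eta)$ be the quadratic
Taylor term of $h$ at $\xi$, where $z$ is the base variable. The quadratic
Taylor term of $N$ at $v$ is
$Q^*(z,w)=\max_\eta\bigl(2\re\eta(w)-Q(z,\eta)\bigr)$. Hence
\begin{align*}
2\lev N(z,w)&=Q^*(z,w)+Q^*(iz,iw)\\
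&=\max_{\eta,\eta'}\bigl(2\re(\eta+i\eta')(w)-Q(z,\eta)-Q(iz,\eta')\bigr).
\end{align*}
This is positive definite on $(z=0)$. Viewing $w$ as a Lagrange multiplier for
the constraint $\eta'=i\eta$, we get that
$$
\min_w\lev N(z,w)=-\min_\eta\lev h(z,\eta)<0\qtq{for}z\neq 0.
$$
The minimizing $w$ depends complex linearly on $z$. So $\lev N$ is negative
definite on an $n$-dimensional subspace $T$ that is transversal to the fiber.
Then so is $\lev\log N\leq N^{-1}\lev N$. By homogeneity, the radial vector
$\partial_r$ is in the kernel of $\lev\log N$, and
$\partial\log N(\partial_r)\neq0$. Therefore
$$
\lev(-1/N)=N^{-1}\bigl(\lev\log N-|\partial\log N|^2\bigr)
$$
is negative definite on $T\oplus\CC\partial_r$. \qed

\begin{lem}\label{morse.lem}
Let $M$ be a complex manifold and $N:M\to[0,\infty)$ a continuous function that
is smooth on $\{N>0\}$. Let $\psi$ be a smooth function on $\{N>0\}$. Fix
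$\delta>0$ and $c\in\RR$ such that $A:=\{N\geq\delta,\ \psi\leq c\}$ is
compact. Assume that
\begin{enumerate}
\item $\lev\psi$ has at least $\rho+1$ negative eigenvalues at every critical
point of $\psi$ in $A$, and
\item at every point of $A\cap\{N=\delta\}$ there is a real tangent vector $V$
such that $V(N)<0$ and $V(\psi)<0$.
\end{enumerate}
Let $u:(D^i,S^{i-1})\to(M,\{N<\delta\})$ be a map with image in
$\{N<\delta\}\cup\{\psi<c\}$, where $i\leq\rho$. Then $u$ is homotopic,
relative to $S^{i-1}$, to a map into $\{N<\delta\}$.
\end{lem}

Proof. The assumptions persist if we decrease $c$ slightly and make a
$C^2$-small change of $\psi$ near $A$. So we may assume that the critical
points in $A$ are nondegenerate.

Each has index $\geq\rho+1$. Indeed, let $T$ be a complex subspace of dimension
$\rho+1$ on which $\lev\psi<0$. If the real Hessian is nonnegative on a real
subspace $S\subset T$, then $S\cap iS=0$, so $\dim_\RR S\leq\rho+1$.

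By (2) and a partition of unity, there is a vector field $V$ near $A$ that is
the negative gradient of $\psi$ near the critical points, satisfies $V(\psi)<0$
elsewhere, and satisfies $V(N)<0$ along $N=\delta$. A trajectory starting in
$A$ either converges to a critical point, or reaches $N=\delta$, transversally
and in finite time. The points of the first kind lie on finitely many
submanifolds of codimension $\geq\rho+1$. After a small perturbation near
$u^{-1}(A)$, the map $u$ avoids them. The time needed to reach $N=\delta$ is
then a continuous function on $u^{-1}(A)$, so the flow moves $u$ into
$\{N\leq\delta\}$. A further small push, supported near $N=\delta$, moves it
into $\{N<\delta\}$. \qed
\medskip

For the rest of this section $E$ is ample and semipositive, and $N$ is as in
Lemma~\ref{norm.lem}.

\begin{prop}\label{open.prop}
Let $Y\subset E$ be an irreducible, closed subvariety of dimension $e+\rho$ and
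$Y^\circ\subset Y$ a smooth, dense, Zariski open subset. Then the pair
$\bigl(Y^\circ,Y^\circ\cap\{N<\delta\}\bigr)$ is $\rho$-connected for almost
every $\delta>0$.
\end{prop}

Proof. Let $I\subset\cO_E$ be the ideal of $B:=Y\setminus Y^\circ$. Choose a
Hermitian line bundle $H$ on $E$ such that $I\otimes H$ is generated by
sections $g_1,\dots,g_l$, and set $\beta:=\log\sum\|g_j\|^2$. Then $\beta$
tends to $-\infty$ along $B$, and $\lev(-\beta)$ is bounded from above by the
curvature of $H$, which is a smooth form on $E$.

By \cite{hironaka} there is a resolution $\tilde Y\to Y$ that is an isomorphism
over $Y^\circ$ and turns $I$ into the ideal of a divisor with simple normal
crossing support. This divisor stratifies $\tilde Y$. By Sard's theorem, almost
every $\delta$ is a regular value of $N$ on every stratum. Fix such a $\delta$.
In adapted local coordinates on $\tilde Y$, the function $\beta$ is the sum of
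$\sum m_i\log|z_i|^2$ and a smooth function. Using constant vector fields along
the strata we get the following.
\medskip

{\it Claim \ref{open.prop}.1.} The set $Y^\circ\cap\{N=\delta\}$ is covered by
finitely many open subsets of $Y^\circ$, each carrying a vector field $V$ such
that $V(N)\leq-1$ and $V(\beta)$ is bounded.
\medskip

Let $u:(D^i,S^{i-1})\to(Y^\circ,\{N<\delta\})$ be given, where $i\leq\rho$.
Choose $R>\delta$ and $c<-1/R$ such that $N<-1/c$ on the image of $u$. After
subtracting a constant, $\beta\leq0$ on $\{N\leq R\}$. We apply
Lemma~\ref{morse.lem} to
$$
M:=Y^\circ\cap\{N<R\}\qtq{and}\psi:=-1/N-\epsilon\beta,
\qtq{where}0<\epsilon\ll1.
$$
On $A$ we have $N\leq-1/c<R$, and $\beta$ is bounded from below. Thus $A$ is
compact. For small $\epsilon$, the image of $u$ lies in
$\{N<\delta\}\cup\{\psi<c\}$, and Claim~\ref{open.prop}.1 gives condition (2).

Finally, for small $\epsilon$, the Levi form of $\psi$ on $E$ has $n+1$
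negative eigenvalues at every point of $\{\delta\leq N\leq R\}\setminus B$.
Since $Y^\circ$ has codimension $n-\rho$, its restriction to $Y^\circ$ has at
least $\rho+1$. This is condition (1). \qed
\medskip

For proper maps we can replace the neighborhood by the zero set itself. We use
that a compact subvariety is a strong deformation retract of arbitrarily small
open neighborhoods, since the pair can be triangulated \cite{loj}.

\begin{prop}\label{proper.prop}
Let $Y$ be a smooth, irreducible variety of dimension $e+\rho$ and $q:Y\to E$ a
proper morphism. Let $Z\subset Y$ be the preimage of the zero section. Assume
that
$$
\Lambda:=\bigl\{(y,\xi): y\in Y,\ \xi\in T^*_{q(y)}E,\ \xi\circ dq_y=0\bigr\}
$$
has dimension $\leq\dim E$. Then $(Y,Z)$ is $\rho$-connected.
\end{prop}

Proof. We also write $N$ for $N\circ q$. Choose a regular value $\delta$ so
small that $\{N<\delta\}$ lies in a neighborhood that deformation retracts to
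$Z$. It is enough to move a given $u:(D^i,S^{i-1})\to(Y,Z)$ with $i\leq\rho$
into $\{N<\delta\}$. Choose $R$ and $c$ as in the previous proof.

Let $\theta_1,\dots,\theta_l$ be smooth, real functions on $E$ whose
differentials span the cotangent spaces near $\{N\leq R\}$, and set
$\psi_t:=-1/N+\sum t_j\theta_j$. A point $y$ is critical for $\psi_t\circ q$
iff $(y,\partial\psi_t)\in\Lambda$. Write $\Lambda$ as a finite union of smooth
varieties. Each has codimension $\geq\dim Y$ in $q^*T^*E$. For almost every $t$
the section $\partial\psi_t$ is transversal to all of them near
$\{\delta\leq N\leq R\}$. Fix a small such $t$. Then the set $\Gamma$ of
critical points in $\{\delta\leq N\leq R\}$ is compact and countable.

Hence $\Gamma$ is covered by finitely many disjoint open sets, each contained
in a coordinate chart. So there is a smooth function $\chi$ on $Y$ that is
strictly plurisubharmonic near $\Gamma$. Set
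$$
\psi:=\psi_t\circ q-\eta\chi,\qtq{where}0<\eta\ll1.
$$
On $\{\delta\leq N\leq R\}\subset E$, the form $\lev\psi_t$ is negative
definite on a subspace of codimension $e-1$. The preimage of this subspace
under $dq$ has dimension $\geq\rho+1$, and $\lev(\psi_t\circ q)\leq0$ on it.
The critical points of $\psi$ in $\{\delta\leq N\leq R\}$ are close to
$\Gamma$, so they satisfy condition (1) of Lemma~\ref{morse.lem}. The other
assumptions of the lemma hold for $M=\{N<R\}$, since $\psi$ is $C^1$-close to
$-1/N$. \qed
\medskip

Proposition~\ref{open.prop} now leads to the main theorem.

\begin{thm}\label{main.thm}
Let $E$ be an ample, semipositive vector bundle of rank $e$ on $X$, and $s$ any
section of $E$. Let $Y\subset E$ be an irreducible, normal, closed subvariety
and $Y^\circ\subset Y$ a smooth, dense, Zariski open subset. Set
$Z:=s^{-1}(Y)$, and assume that $\dim Y\geq e+2$. Then $Z$ is nonempty and
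connected, and there is a surjection
$$
\sigma:\pi_1(Y^\circ)\twoheadrightarrow\pi_1(Z)
$$
that commutes with the maps to $\pi_1(X)$. Moreover,
\begin{enumerate}
\item if $\pi_1(Y^\circ)\to\pi_1(X)$ is an isomorphism, then so is
$\pi_1(Z)\to\pi_1(X)$, and
\item if $s(Z)\subset Y^\circ$, then $\sigma$ is an isomorphism.
\end{enumerate}
\end{thm}

Proof. After translating by $-s$, we may assume that $s=0$ and
$Z=Y\cap\{N=0\}$. Set $T:=Y\cap\{N<\delta\}$ and $T^\circ:=T\cap Y^\circ$. By
Proposition~\ref{open.prop}, for almost every $\delta$ the set $T^\circ$ is
nonempty and connected, and $\pi_1(T^\circ)\cong\pi_1(Y^\circ)$. Since $N$ is
proper, $Z$ is nonempty. Since $T^\circ$ is dense in $T$, the latter is
connected.

Take $\delta$ so small that $T$ lies in a neighborhood $\Omega\subset Y$ that
deformation retracts to $Z$. The retraction $T\to Z$ shows that $Z$ is
connected, and it is surjective on $\pi_1$. The map
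$\pi_1(T^\circ)\to\pi_1(T)$ is surjective, because $T$ is a connected, normal
analytic space and $T\setminus T^\circ$ is a proper, closed analytic subset
\cite[0.7.B]{fl-conn}. Define $\sigma$ as the composite
$$
\pi_1(Y^\circ)\cong\pi_1(T^\circ)\twoheadrightarrow\pi_1(T)
\twoheadrightarrow\pi_1(Z).
\eqno{(\ref{main.thm}.3)}
$$
The retraction is homotopic in $\Omega$ to the inclusion of $T$. Thus $\sigma$
commutes with the maps to $\pi_1(X)$, which implies (1). In case (2) we take
$\Omega\subset Y^\circ$. Then $\pi_1(Z)\to\pi_1(Y^\circ)$ is a left inverse of
$\sigma$. \qed

\subsection*{Degeneracy loci and linear series}{\ }

\begin{say}[Matrices of fixed rank]\label{matrix.say}
The varieties of general, skew-symmetric or symmetric matrices of rank $\leq k$
are irreducible and normal \cite{he, kle-lak, kutz}. Let $O$ be the smooth open
subset of matrices of rank exactly $k$. Here the source is $\CC^a$, we assume
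that $0<k<a$, and $k$ is even in the skew-symmetric case. Taking the kernel
makes $O$ a fiber bundle over the simply connected variety $\grass(a-k,a)$.

For maps $\CC^a\to\CC^b$ with $k<b$, the fiber is the space of injections
$\CC^k\to\CC^b$. It is simply connected, hence so is $O$.

In the other two cases the fiber is $\GL_k/\mathrm{Sp}_k$ or
$\GL_k/\mathrm{O}_k$. Its fundamental group is $\ZZ$, measured by the winding
number of the Pfaffian or of the determinant. The image of
$\pi_2\bigl(\grass(a-k,a)\bigr)$ in it is the image of $\pi_1(\GL_k)$. A
generator of the latter gives winding number 1 for the Pfaffian and 2 for the
determinant. Thus $\pi_1(O)=1$ in the skew-symmetric case. In the symmetric
case $\pi_1(O)=\ZZ/2$, generated by the loop of quadratic forms
$z_1^2+\cdots+z_{k-1}^2+e^{i\theta}z_k^2$.
\end{say}

\begin{cor}\label{deg.cor}
Let $F,G$ be vector bundles of ranks $a,b$ and $L$ a line bundle on $X$.
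Consider one of the following cases.
$$
\begin{array}{llll}
\mbox{\rm (a)} & E=F^*\otimes G, & 0\leq k<\min\{a,b\}, & c=(a-k)(b-k);\\[2pt]
\mbox{\rm (b)} & E=\wedge^2F^*\otimes L, & 0\leq k\leq a-2,\ k\mbox{ even},
 & c=\binom{a-k}{2};\\[2pt]
\mbox{\rm (c)} & E=\sym^2F^*\otimes L, & 0<k<a, & c=\binom{a-k+1}{2}.
\end{array}
$$
Assume that $E$ is ample and semipositive, and that $n-c\geq2$. Let $s$ be any
section of $E$ and $D_k\subset X$ the locus where $s$ has rank $\leq k$. Then
$D_k$ is connected, and $\pi_1(D_k)\to\pi_1(X)$ is an isomorphism, with one
exception: in case {\rm (c)}, if
\begin{enumerate}
\item $D_{k-1}=\emptyset$ and
\item $k\cdot\deg\phi^*L$ is even for every continuous map $\phi:S^2\to X$,
\end{enumerate}
then it is surjective with kernel $\ZZ/2$.
\end{cor}

Proof. Apply Theorem~\ref{main.thm} to the locus $Y\subset E$ of maps of rank
$\leq k$, which has dimension $e+n-c$. Let $Y^\circ$ be the locus of rank $k$.
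It is a fiber bundle over $X$ with fiber $O$, as in Paragraph~\ref{matrix.say};
for $k=0$ the fiber is a point. This settles (a) and (b).

In case (c), the map $\pi_1(Y^\circ)\to\pi_1(X)$ is surjective, and its kernel
is the cokernel of $\pi_2(X)\to\pi_1(O)=\ZZ/2$. This boundary map factors
through the fundamental group of the structure group $\GL_a\times\CC^*$. The
generator of $\pi_1(\GL_a)$ maps to $0$, and that of $\pi_1(\CC^*)$ maps to $k$.
So the cokernel is $\ZZ/2$ if (2) holds, and trivial otherwise. If
$D_{k-1}=\emptyset$, we are done by part (2) of Theorem~\ref{main.thm}.

Otherwise there is a point $x$ where $s(x)=z_1^2+\cdots+z_j^2$ with $j<k$. For
small $\eta>0$, the loop
$$
s(x)+\eta\bigl(z_{j+1}^2+\cdots+z_{k-1}^2+e^{i\theta}z_k^2\bigr)
$$
generates $\pi_1(O)$ and lies in the set $T^\circ$ of (\ref{main.thm}.3).
Letting $\eta\to0$ contracts it in $T$. Thus $\sigma$ kills the kernel of
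$\pi_1(Y^\circ)\to\pi_1(X)$. \qed
\medskip

For the Grassmannian model of a degeneracy locus we get all homotopy groups
below the expected dimension.

\begin{cor}\label{grass.cor}
Let $s:F\to G$ be a map of vector bundles of ranks $a,b$ on $X$, where
$a\leq b+1$. Assume that $E:=F^*\otimes G$ is ample and semipositive. For
$1\leq m\leq a$ set
$$
Z:=\bigl\{(x,K)\in\grass(m,F): s_x(K)=0\bigr\}\qtq{and}\rho:=n-m(b-a+m).
$$
Then $\bigl(\grass(m,F),Z\bigr)$ is $\rho$-connected.
\end{cor}

Proof. Let $Y$ consist of the triples $(x,K,v)$, where $v\in E_x$ and $v(K)=0$.
It is a vector bundle over $\grass(m,F)$, and $\dim Y=ab+\rho$. The map
$q(x,K,v):=v-s_x$ is proper. The projection $Y\to\grass(m,F)$ is a homotopy
equivalence that identifies the preimage of the zero section with $Z$. It
remains to bound the set $\Lambda$ of Proposition~\ref{proper.prop}.

For this we may translate by $s$ and work in one fiber of $E$. View a covector
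as a map $\xi:G_x\to F_x$. It vanishes on the image of $dq$ at $(K,v)$ iff
$\xi(G_x)\subset K$ and $\xi\circ v=0$. If $\xi$ has rank $m-j$, then choosing
$K$, $\xi$ and $v$ in turn gives the dimension
$$
m(a-m)+(m-j)(b+j)+(a-m)(b-m+j)=ab+j(a-b-j).
$$
This is $\leq ab$, since $a-b\leq1$. \qed

\begin{say}[Picard bundles]\label{picard.say}
We recall the determinantal description of $W^r_d(C)$ from
\cite[Chapters IV and VII]{acgh}. Let $\cL$ be a Poincar\'e bundle on
$C\times\pic^d(C)$ that is trivial on $\{x_0\}\times\pic^d(C)$ for some $x_0$.
Its restriction $\cL_x$ to $\{x\}\times\pic^d(C)$ is algebraically equivalent
to 0 for every $x$, hence unitary flat. Let $D$ be a reduced divisor of degree
$b\gg0$ on $C$, and $p$ the projection to $\pic^d(C)$. Set
$$
F:=p_*\bigl(\cL(D)\bigr)\qtq{and}
G:=p_*\bigl(\cL(D)/\cL\bigr)\cong\oplus_{x\in D}\cL_x.
$$
These have ranks $a=d+b-g+1$ and $b$. The kernel of the natural map $s:F\to G$
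at a point $L$ is $H^0(C,L)$. As soon as $d+b\geq 2g-1$, the bundle $F^*$ is
ample \cite{fl}; see also \cite[VII.2]{acgh}. Hence $F^*\otimes G$ is ample.

Evaluation at more than $d+b$ points makes $F$ a subbundle of a unitary flat
bundle. Thus $F^*\otimes G$ is also semipositive.
\end{say}

\begin{say}[Proof of Theorem~\ref{intro.thm}, parts (1) and (2)]
If $g-d+r\leq0$ then $W^r_d(C)=\pic^d(C)$. Otherwise $W^r_d(C)$ is the locus
where $s:F\to G$ has rank $\leq a-r-1$, and case (a) of
Corollary~\ref{deg.cor} gives ($*$).

The fibers of $G^r_d(C)\to W^r_d(C)$ are Grassmannians. A surjective morphism
of projective schemes with connected and simply connected fibers is bijective
on $\pi_0$ and $\pi_1$ \cite{smale}. This completes (1).

If $d\leq g$ then $a\leq b+1$. By Corollary~\ref{grass.cor}, the inclusion
$G^r_d(C)\subset\grass(r+1,F)$ is $\rho$-connected. The map
$\grass(r+1,F)\to\pic^d(C)\times BU(r+1)$ is given on the fibers by
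$\grass(r+1,a)\to BU(r+1)$, so it is $\bigl(2(a-r-1)+1\bigr)$-connected. Taking
$b$ large proves (2). \qed
\end{say}

The same argument applies to arbitrary intersections of translates.

\begin{cor}\label{translates.cor}
Let $C_i$ be smooth, projective curves of genus $g_i\geq 1$ and
$\phi_i:X\to\pic^{d_i}(C_i)$ finite morphisms. Assume that $g_i-d_i+r_i>0$ and
$$
n-\textstyle{\sum_i}(r_i+1)(g_i-d_i+r_i)\geq2.
$$
Then $Z:=\bigcap_i\phi_i^{-1}\bigl(W^{r_i}_{d_i}(C_i)\bigr)$ is connected and
$\pi_1(Z)\cong\pi_1(X)$.
\end{cor}

Proof. The bundle $\oplus_i\phi_i^*(F_i^*\otimes G_i)$ is ample and
semipositive. Apply part (1) of Theorem~\ref{main.thm} to the fiber product of
the determinantal cones. \qed

\subsection*{Prym-Brill-Noether loci}{\ }

These are loci where two isotropic subbundles meet. We move one of the two in a
flat family, and recover the missing strict positivity from the next lemma.

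\begin{lem}\label{flat.lem}
Let $\mathcal V$ be a unitary flat bundle on $X$ and $W\subset\mathcal V$ a
holomorphic subbundle such that $W^*$ is ample. Let $w$ be a nowhere zero, flat,
local section of $\mathcal V$. Then $\{x: w(x)\in W_x\}$ is discrete.
\end{lem}

Proof. Let $P$ be the variety of lines in $W$. Flat, unitary trivializations of
$\mathcal V$ give local holomorphic maps $\phi$ from $P$ to a projective space,
which differ by unitary transformations. The pull-backs of the Fubini-Study
form glue to a form $\omega$ that represents the ample class $c_1(\cO_P(1))$.

The points that are not isolated in their $\phi$-fibers form a closed analytic
subset $S\subset P$. Locally it is the union of the positive dimensional
components of the fibers. If $S_0$ is an irreducible component of $S$, then
$\phi|_{S_0}$ has positive dimensional general fibers. Hence
$\int_{S_0}\omega^{\dim S_0}=0$, contradicting ampleness. So the fibers of
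$\phi$ are discrete, and the set in question is the image of one of them under
the projection to $X$, which is a homeomorphism on each fiber. \qed

\begin{thm}\label{orth.thm}
Let $U$ and $M$ be unitary flat bundles of ranks $a$ and $1$ on $X$. Set
$U':=U^*\otimes M$, and equip $\mathcal V:=U\oplus U'$ with the hyperbolic
quadratic form with values in $M$. Let $W\subset\mathcal V$ be a maximal
isotropic subbundle such that $W^*$ is ample. Fix $j\geq2$ and assume that
\begin{enumerate}
\item $\dim(W_x\cap U_x)\equiv j\bmod2$ and $\dim(W_x\cap U'_x)\leq a-j-1$ for
every $x$, and
\item $\rho:=n-\binom j2\geq2$.
\end{enumerate}
Then $Z:=\{x:\dim(W_x\cap U_x)\geq j\}$ is connected and
$\pi_1(Z)\cong\pi_1(X)$.
\end{thm}

Proof. Set $E:=\wedge^2U^*\otimes M$, and let $N$ be its squared flat norm. We
view $\alpha\in E_x$ as a map $U_x\to U'_x$. Its graph is a maximal isotropic
subspace in the family of $U_x$. This identifies $E$ with an open subset of an
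orthogonal Grassmann bundle. Let $K_\alpha$ be the intersection of the graph
with $W_x$, and set
$$
Y:=\{\dim K_\alpha\geq j\}\qtq{and}Y^\circ:=\{\dim K_\alpha=j\}.
$$
Then $Z$ is the intersection of $Y$ with the zero section.

We stratify $E$ by $\dim K_\alpha$, and use the usual local description of
these strata. Near a point where $\dim K_\alpha=l$, the space $E$ is the
product of the stratum with a neighborhood of $0$ in the skew-symmetric
$l\times l$ matrices, and $\dim K_\alpha$ is the corank of the matrix. The
vertical tangent vectors to the stratum are the forms that vanish on the
projection $\bar K_\alpha\subset U_x$ of $K_\alpha$. In particular, $Y$ is
normal of dimension $e+\rho$, and $Y^\circ$ is smooth and dense.
\medskip

{\it Claim \ref{orth.thm}.3.} $Y^\circ$ is irreducible and
$\pi_1(Y^\circ)\cong\pi_1(X)$.
\medskip

Let $\mathcal G\subset\grass(j,W)$ be the set of subspaces $K$ such that
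$K\cap U'=0$. Its complement has codimension $\geq2$ by (1), so
$\pi_1(\mathcal G)\cong\pi_1(X)$. The pairs $(K,\alpha)$ with
$K\subset K_\alpha$ form an affine space bundle $\tilde Y\to\mathcal G$, and
$Y^\circ$ is an open subset of $\tilde Y$.

The fiber of $\tilde Y$ over $K$ is open in an orthogonal Grassmannian of
$K^\perp/K$. So the locus in $\tilde Y$ where $\dim K_\alpha=j+2i$ has
codimension $i(2i-1)$. Thus $Y^\circ$ is dense in $\tilde Y$, and the kernel of
$\pi_1(Y^\circ)\twoheadrightarrow\pi_1(\tilde Y)$ is normally generated by
small loops near the points where $i=1$. Near the image in $E$ of such a point,
$Y^\circ$ is the product of a ball with the set of small skew-symmetric
matrices of size $j+2$ and rank 2. This is simply connected by
Paragraph~\ref{matrix.say}. So these loops are trivial, proving the claim.
\medskip

{\it Claim \ref{orth.thm}.4.} If $\delta>0$ is a regular value of $N$ on every
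stratum, then $\bigl(Y^\circ,Y^\circ\cap\{N<\delta\}\bigr)$ is
$\rho$-connected.
\medskip

Choose $\beta,u,R,c$ as in the proof of Proposition~\ref{open.prop}. Let
$\alpha^\sharp\in\wedge^2U\otimes M^{-1}$ be the metric dual of $\alpha$. Let
$\Gamma\subset\{\delta\leq N\leq R\}$ be the compact set of those $\alpha$ for
which the graph map $1+\alpha:U_x\to\mathcal V_x$ sends $\alpha^\sharp$ into
$\wedge^2W_x\otimes M_x^{-1}$. If $\alpha$ is a critical point of $N$ on its
stratum, then $\alpha^\sharp$ annihilates the vertical tangent vectors, so
$\alpha^\sharp\in\wedge^2\bar K_\alpha\otimes M_x^{-1}$. Thus $\Gamma$ contains
all such critical points in $\{\delta\leq N\leq R\}$.

Work in a flat chart with coordinates $(x,\alpha)$, and fix $\alpha\neq0$. Pick
a vector $u_0\neq0$ in the image of $\alpha^\sharp:U^*\otimes M\to U$. If
$(x,\alpha)\in\Gamma$, then $W_x$ contains the flat section $(1+\alpha)u_0$. By
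Lemma~\ref{flat.lem}, the set $\Gamma$ meets every horizontal slice
$(\alpha=\mbox{constant})$ in a discrete set.

Given $(x_0,\alpha_0)\in\Gamma$, we can therefore find a small, closed
spherical shell $S$ around $x_0$ and a neighborhood $\Omega_0$ of $\alpha_0$
such that $S\times\Omega_0$ is disjoint from $\Gamma$. Let $\lambda(x)$ be a
smooth function that is 1 inside $S$ and 0 outside $S$. Let $\kappa\geq0$ be
smooth, with compact support in $\Omega_0$ and $\kappa(\alpha_0)>0$. The
horizontal Levi form of
$$
-\kappa(\alpha)\lambda(x)|x-x_0|^2
$$
is $\leq0$ at every point of $\Gamma$, and negative definite at
$(x_0,\alpha_0)$. Adding finitely many such functions and a constant, we get a
smooth function $\chi\geq0$ on $E$ whose horizontal Levi form is uniformly
negative definite on a relatively compact, open neighborhood
$\Omega\subset\{N>0\}$ of $\Gamma$. Set
$$
\psi:=-1/N+\eta\chi-\epsilon\beta,\qtq{where}0<\epsilon\ll\eta\ll1.
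$$

The horizontal vectors are in the kernel of $\lev(-1/N)$, and this form is
negative on the radial vector. The cross terms coming from $\eta\chi$ are
$O(\eta)$. Thus, on $\Omega$, the form $\lev(-1/N+\eta\chi)$ is uniformly
negative definite on the span of the horizontal and radial vectors, which has
dimension $n+1$. For $\epsilon\ll\eta$, the same holds for $\lev\psi$. So
$\lev\psi$ has at least $\rho+1$ negative eigenvalues on $Y^\circ\cap\Omega$.

Next take a point of $Y\cap\{\delta\leq N\leq R\}$ that lies outside $\Omega$
or on $N=\delta$. It is not critical for $N$ on its stratum. In the local
product description, some constant vector field $V$ along the stratum satisfies
$V(N)\leq-1$ nearby. This $V$ is tangent to $Y^\circ$. It is the real part of a
holomorphic vector field that preserves the ideal of $Y\setminus Y^\circ$, so
$V(\beta)$ is bounded. By compactness, finitely many such vector fields
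suffice, and $V(\psi)<0$ for each of them if $\eta$ and $\epsilon$ are small.
Hence the critical points of $\psi|_{Y^\circ}$ in $\{\delta\leq N\leq R\}$ lie
in $\Omega$, and conditions (1) and (2) of Lemma~\ref{morse.lem} hold. Its
other assumptions are checked as in Proposition~\ref{open.prop}. This proves
the claim.
\medskip

The proof of Theorem~\ref{main.thm} used the positivity of $E$ only through
Proposition~\ref{open.prop}. With Claim~\ref{orth.thm}.4 in its place, it shows
that $Z$ is connected, and Claim~\ref{orth.thm}.3 then gives
$\pi_1(Z)\cong\pi_1(X)$. \qed

\begin{say}[Proof of Theorem~\ref{intro.thm}, part (3)]
We use a variant of Mumford's construction \cite{mumford}. Since $V^0=P^0$, we
may assume that $j:=r+1\geq2$. Set $X:=P^r$; it has dimension $g-1$. Let
$\iota$ be the covering involution. Let $\cL$ be a Poincar\'e bundle for
$\tilde C$, normalized as in Paragraph~\ref{picard.say} and restricted to
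$\tilde C\times X$. Then $\Nm\cL\cong K_C\boxtimes M$, where
$M\cong\cL_x\otimes\cL_{\iota x}$ is unitary flat.

Choose a reduced divisor $D\subset\tilde C$ of degree $a\geq2g+j$ that is
disjoint from $\iota D$. Set
$$
W:=p_*\bigl(\cL(D)\bigr),\quad U:=p_*\bigl(\cL/\cL(-\iota D)\bigr)\qtq{and}
U':=p_*\bigl(\cL(D)/\cL\bigr).
$$
These have rank $a$. The bundle $U$ is unitary flat and $W^*$ is ample, by
Paragraph~\ref{picard.say} applied to $\tilde C$. Since $L(-\iota D)$ has
negative degree for $L\in X$, the bundle $W$ is a subbundle of $U\oplus U'$.

The norm of a local section of $L(D)$ is a 1-form on $C$ with simple poles
along the image of $D$. Its residue at the image of $x\in D$ is the product of
the components of the section at $x$ and at $\iota x$. The sum of the residues
thus identifies $U'$ with $U^*\otimes M$, and $W$ is isotropic by the residue
theorem. At a point $L\in X$ we have
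$$
W\cap U=H^0(\tilde C,L)\qtq{and}
W\cap U'=H^0\bigl(\tilde C,L(D-\iota D)\bigr).
$$
The second space has dimension $\leq2g-1\leq a-j-1$. So
Theorem~\ref{orth.thm} applies, with $Z=V^r$. \qed
\end{say}

\subsection*{Counterexamples}{\ }

\begin{exmp}\label{curve.exmp}
For $g\geq2$ we have $W^0_1(C)\cong C$ and $\rho=1$. Thus ($*$) fails for
$\rho=1$.

If $3\leq d$ and $d$ is less than the gonality of $C$, then
$W^0_d(C)\cong G^0_d(C)$ and $\rho=d$. By Theorem~\ref{intro.thm}, we get
$\pi_2\bigl(W^0_d(C)\bigr)\cong\ZZ$, while $\pi_2\bigl(\pic^d(C)\bigr)=0$. So
($*$) does not extend to $\pi_2$, no matter how large $\rho$ is.
\end{exmp}

\begin{exmp}
The exception in Corollary~\ref{deg.cor} occurs for both parities of $k$. On
$\PP^5$, take a general symmetric $4\times4$ matrix of linear forms. Then
$D_1=\emptyset$, so $\pi_1(D_2)=\ZZ/2$. This is the classical Reye congruence,
an Enriques surface. For a general symmetric $3\times3$ matrix of forms of
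degree $m$, the surface $D_1$ is simply connected if $m$ is odd, and
$\pi_1(D_1)=\ZZ/2$ if $m$ is even.
\end{exmp}

\begin{exmp}
Normality is needed in Theorem~\ref{main.thm}. Let $Z\subset\PP^n$ be obtained
from $\PP^3$ by identifying two points. Take $E=\cO(1)$ and $Y=E|_Z$. The
smooth locus of $Y$ is simply connected, but $\pi_1(Z)=\ZZ$.
\end{exmp}

\begin{exmp}
The assumption $a\leq b+1$ is needed in Corollary~\ref{grass.cor}. Take the
surjection $\cO^3\to\cO(1)$ on $\PP^2$ and $m=2$, so $\rho=2$. Then
$Z\cong\PP^2$ and $\grass(2,F)\cong\PP^2\times\PP^2$. The inclusion is not
surjective on $\pi_2$.
\end{exmp}

\end{document}
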